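\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{I}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the reduction theorem for pmc surfaces]
{A short proof of the reduction theorem for pmc surfaces in $\mathbb{C}P^n\times\mathbb{R}$ and $\mathbb{C}H^n\times\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reduction of codimension theorem of Fetcu and Rosenberg for surfaces with parallel mean curvature vector (pmc surfaces) in non-flat cosymplectic space forms. The pseudo-umbilical case is settled by computing the divergence of one tangent vector field. In the other case the argument lowers the bound on the dimension from $11$ to $9$, which is optimal. The same equations yield their results on anti-invariant pmc $2$-spheres. The holomorphic quadratic differentials of their paper are not needed.
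\end{abstract}


\maketitle

\section{Introduction}

Surfaces with parallel mean curvature vector (pmc surfaces) play in higher codimension the role of surfaces with constant mean curvature (cmc surfaces), and they tend to occupy only a few dimensions of the ambient space. S.-T.~Yau \cite{Y} showed that in a real space form such a surface is minimal in an umbilical hypersurface or is contained in a $3$-dimensional umbilical submanifold. Results of this kind were later obtained by H.~Alencar, M.~do Carmo and R.~Tribuzy \cite{AdCT} for the product of a real space form with a line, and by D.~Fetcu \cite{F} for complex space forms.

D.~Fetcu and H.~Rosenberg \cite{FR} treated $\mathbb{C}P^n\times\mathbb{R}$, $\mathbb{C}H^n\times\mathbb{R}$ and the other non-flat cosymplectic space forms. Their reduction theorem says that a non-minimal pmc surface in such a space is either pseudo-umbilical, in which case it is anti-invariant and orthogonal to the characteristic vector field $\xi$, or lies in a totally geodesic invariant submanifold of dimension at most $11$. The first alternative takes most of the work. Its proof uses a holomorphic quadratic differential, a computation of the second fundamental form and of the connection in an adapted frame, and the derivative of a curvature identity.

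M.~J.~Ferreira and R.~Tribuzy \cite{FT} extended the second alternative to symmetric spaces. Their argument has two cases, according to whether the normal part of $R(e_1,e_2)H$ vanishes, and in $\mathbb{C}P^n$ it gives the bound of \cite{F}, namely complex dimension $5$. They also note that the pseudo-umbilical case is pointwise algebra in $\mathbb{C}P^n$; this is no longer so when $\xi$ is present. For totally real surfaces in complex space forms, H.~Bibi, B.-Y.~Chen, D.~Fetcu and C.~Oniciuc \cite{BCFO} lowered the complex dimension to $4$.

Here we prove the theorem of Fetcu and Rosenberg with two short computations. In the pseudo-umbilical case we start, as they do, from $R(e_1,e_2)H=0$. The new step is to observe that this identity expresses the tangent part of $\varphi H$ through that of $\xi$, and that taking a divergence then gives an impossible value for $|\xi^{\top}|$. In the other case we use the Codazzi equation as in \cite{AdCT,FR}, and we take from \cite{FT} the idea that the normal part of $R(e_1,e_2)H$ can be differentiated at no cost. In a principal frame of $A_H$ this vector is a non-zero multiple of $\sigma(e_1,e_2)$. This removes the case distinction of \cite{FT} and saves two dimensions.

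Section \ref{sprel} fixes the notation and recalls, with a proof, the standard principle for reducing the codimension. Section \ref{seq} collects the equations that we use. In Section \ref{sred} we prove the reduction theorem (Theorem \ref{th_red}) with $9$ in place of $11$, and show that $9$ cannot be lowered. In Section \ref{santi} we recover the theorems of \cite{FR} on anti-invariant pmc $2$-spheres; only there do we quote the classification of cmc spheres by U.~Abresch and H.~Rosenberg \cite{AR}. No result of \cite{FR} is used in the proofs.

\section{Preliminaries}\label{sprel}

A \textit{cosymplectic space form} $N^{2n+1}(\rho)$ is a Riemannian manifold with a parallel unit vector field $\xi$, its dual $1$-form $\eta$, and a parallel skew-symmetric endomorphism $\varphi$ satisfying $\varphi^2U=-U+\eta(U)\xi$, whose curvature tensor is
\begin{equation}\label{eq:curv}
\begin{split}
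R(U,V)Z=\frac{\rho}{4}\big\{&\langle V,Z\rangle U-\langle U,Z\rangle V+\langle U,\varphi Z\rangle\varphi V-\langle V,\varphi Z\rangle\varphi U\\
&+2\langle U,\varphi V\rangle\varphi Z+\eta(U)\eta(Z)V-\eta(V)\eta(Z)U\\
&+\langle U,Z\rangle\eta(V)\xi-\langle V,Z\rangle\eta(U)\xi\big\}.
\end{split}
\end{equation}
We always assume that $\rho\neq 0$. Locally, $N$ is isomorphic to $M^n(\rho)\times\mathbb{R}$, where $M^n(\rho)$ is $\mathbb{C}P^n$ or $\mathbb{C}H^n$, $\xi=\partial/\partial t$, and $\varphi$ is the complex structure of the first factor. In particular, all the structure is real analytic.

A subspace $E$ of a tangent space of $N$ is \textit{invariant} if $\varphi E\subset E$ and \textit{anti-invariant} if $\varphi E\perp E$. The same words apply to submanifolds. In $M^n(\rho)\times\mathbb{R}$, an invariant subspace containing $\xi$ is the tangent space of a totally geodesic $M^r(\rho)\times\mathbb{R}$. An anti-invariant one containing $\xi$ is the tangent space of a totally geodesic $\bar M^r(\frac{\rho}{4})\times\mathbb{R}$, where $\bar M^r(\frac{\rho}{4})$ is a totally real $\mathbb{R}P^r$ or $\mathbb{R}H^r$ of curvature $\frac{\rho}{4}$, and $r\leq n$.

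Let $\Sigma^2$ be a connected immersed surface in $N$, with second fundamental form $\sigma$ and mean curvature vector $H=\frac12\trace\sigma$. We write $D$ for the connection of $N$ along $\Sigma^2$, $\nabla$ for that of $\Sigma^2$, and $A=A_H$ for the shape operator in the direction of $H$. The surface is \textit{pmc} if $\nabla^{\perp}H=0$, that is,
\begin{equation}\label{eq:pmc}
D_XH=-AX
\end{equation}
for all tangent vectors $X$. It is \textit{pseudo-umbilical} if $A=|H|^2\id$ everywhere. We say that $\Sigma^2$ \textit{lies in} a totally geodesic submanifold $P$ if its immersion factors through a totally geodesic immersion $P\to N$. For a general $N$ one has to allow $P$ to intersect itself (see \cite{DV}).

For $p\in\Sigma^2$, let $\mathcal{O}_p$ be the span of $\xi$ and of the values at $p$ of all fields $D_{X_1}\cdots D_{X_m}X_0$, where $m\geq 0$ and the $X_i$ are tangent to $\Sigma^2$. The next lemma combines two standard tools, both used in \cite{FR} and \cite{FT}: analyticity, and the reduction theorem of J.~H.~Eschenburg and R.~Tribuzy \cite{ET}. For the latter we give the known argument with a Grassmann bundle (see the references in \cite{DV}), which does not require $N$ to be complete.

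\begin{lemma}\label{l_red}
Let $\Sigma^2$ be a pmc surface. Suppose that, for one point $p$, the space $\mathcal{O}_p$ is contained in an invariant (respectively, anti-invariant) subspace of dimension $d$. Then $\Sigma^2$ lies in a totally geodesic invariant (respectively, anti-invariant) submanifold, tangent to $\xi$, of dimension at most $d$.
\end{lemma}

\begin{proof}
Write $\Sigma^2$ locally as a graph $(x,w(x))$ in an analytic chart. The equation $\Delta^{\perp}H=0$ takes the form $g^{ik}g^{lm}w_{iklm}=F(x,w,\partial w,\partial^2w,\partial^3w)$, where $F$ and the induced metric $g$ are analytic in their arguments. Smooth solutions of analytic elliptic systems are analytic \cite{M}, so $\Sigma^2$ is analytic.

Let $V$ be a parallel field along a segment in an analytic chart of $\Sigma^2$, orthogonal to $\mathcal{O}$ at one point. If $S$ is $\xi$ or an iterated derivative of coordinate fields, then the analytic function $\langle V,S\rangle$ has derivatives $\langle V,D_t^mS\rangle$. These all vanish at that point, so $V\perp\mathcal{O}$ along the whole segment. Hence $\mathcal{O}$ is a parallel subbundle of $TN|_{\Sigma^2}$. Put $E=\mathcal{O}+\varphi\mathcal{O}$ in the invariant case and $E=\mathcal{O}$ in the anti-invariant case. Since $\varphi$ is parallel, $E$ is a parallel bundle of the required type and of rank at most $d$. It contains $\xi$ and $T\Sigma^2$.

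Let $G\to N$ be the bundle of all subspaces that contain $\xi$ and have the same type and dimension as the fibres of $E$. Assign to each $L\in G$ the horizontal lift of $L$ to $T_LG$. This distribution is integrable, because the tangent spaces of the local totally geodesic submanifolds described above form an integral manifold through each point of $G$. Thus every leaf projects to $N$ by a totally geodesic immersion of the required type. The map $q\mapsto E_q$ from $\Sigma^2$ to $G$ is tangent to the distribution, as $E$ is parallel and contains $T\Sigma^2$. It therefore factors through one leaf.
\end{proof}

\section{The basic equations}\label{seq}

From now on $\Sigma^2$ is a non-minimal pmc surface in $N^{2n+1}(\rho)$. As $|H|$ is constant, we rescale the metric, and $\xi$ with it, so that $|H|=1$. Then $\trace A=2$.

Let $\{e_1,e_2\}$ be a local orthonormal frame, and let $j$ be the rotation with $je_1=e_2$ and $je_2=-e_1$. Define functions $u$, $c$ and tangent vector fields $T$, $W$ by
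$$
u=\eta(H),\qquad c=\langle\varphi e_1,e_2\rangle,\qquad T=\xi^{\top},\qquad jW=(\varphi H)^{\top}.
$$
Thus $(\varphi X)^{\top}=c\,jX$ for tangent $X$. We also use the $1$-form $\alpha(X)=\langle\varphi H,X\rangle=\langle jW,X\rangle$ on $\Sigma^2$.

\begin{lemma}\label{l_eq}
The following equations hold:
\begin{gather}
\grad u=-AT,\qquad \Div T=2u,\label{eq:T}\\
(\nabla_X\alpha)(Y)=-c\langle jAX,Y\rangle+\langle\varphi H,\sigma(X,Y)\rangle,\label{eq:alpha}\\
\Div W=d\alpha(e_1,e_2)=-2c,\qquad \Div\alpha=0,\label{eq:W}\\
\tfrac{\rho}{4}\{u\,jT-\varphi(W+2cH)\}=D_{e_2}(Ae_1)-D_{e_1}(Ae_2)+A[e_1,e_2].\label{eq:R}
\end{gather}
\end{lemma}

\begin{proof}
Since $\xi$ is parallel, $X(u)=-\langle AX,T\rangle$ and $\nabla_XT=A_{\xi^{\perp}}X$, which gives \eqref{eq:T}. Since $\varphi$ is parallel, \eqref{eq:alpha} follows from \eqref{eq:pmc}. The skew-symmetric part of \eqref{eq:alpha} is $d\alpha(e_1,e_2)=-c\trace A$, and this equals $\Div W$ because $\alpha$ is dual to $jW$. The trace of \eqref{eq:alpha} is $-c\trace(jA)+2\langle\varphi H,H\rangle=0$. Finally, both sides of \eqref{eq:R} equal $R(e_1,e_2)H$, the left one by \eqref{eq:curv} and the right one by \eqref{eq:pmc}.
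\end{proof}

\section{A reduction theorem}\label{sred}

We begin with the pseudo-umbilical case.

\begin{proposition}\label{p_umb}
If $\Sigma^2$ is pseudo-umbilical, then $u$, $c$, $T$ and $W$ vanish identically, and $n\geq 3$.
\end{proposition}

\begin{proof}
As $A=\id$, the right-hand side of \eqref{eq:R} is zero, so $\varphi(W+2cH)=u\,jT$. The tangent part of this equation is
\begin{equation}\label{eq:a}
uT=3cW.
\end{equation}
Applying $\varphi$ to the same equation gives
$$
-W-2cH+(\langle T,W\rangle+2cu)\,\xi=u\,\varphi jT.
$$
Here $(\varphi jT)^{\top}=-cT$ and $\langle\varphi jT,H\rangle=-\langle T,W\rangle$. Hence the tangent part and the component along $H$ read
\begin{gather}
W=\psi T,\quad\textnormal{where}\quad\psi=\langle T,W\rangle+3cu,\label{eq:b}\\
u\langle T,W\rangle=c(1-u^2).\label{eq:c}
\end{gather}
(These algebraic relations also appear, written in an adapted frame, in \cite[Section 5]{FR}.)

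Suppose that the open set where $uT\neq 0$ is not empty, and work on it. By \eqref{eq:a} and \eqref{eq:b} we have $u=3c\psi$. Multiplying \eqref{eq:c} by $3\psi/u$ gives $3\psi\langle T,W\rangle=1-u^2$, and so
$$
3\psi^2=3\psi\langle T,W\rangle+9c\psi u=1+2u^2.
$$
Since $\grad u=-T$, it follows that $3\psi\,T(\psi)=-2u|T|^2$. Now take the divergence of $W=\psi T$. By \eqref{eq:T} and \eqref{eq:W} we get $-2c=T(\psi)+2u\psi$, and multiplication by $3\psi$ turns this into
$$
-2u=-2u|T|^2+2u(1+2u^2).
$$
Thus $|T|^2=2+2u^2$, which is impossible because $|T|\leq|\xi|=1$.

Therefore $\grad u^2=-2uT=0$ everywhere, and $u$ is constant. Then \eqref{eq:T} gives first $T=0$ and next $u=0$, while \eqref{eq:b} and \eqref{eq:c} give $W=0$ and $c=0$. The seven vectors $e_1,e_2,H,\varphi e_1,\varphi e_2,\varphi H,\xi$ are now orthonormal, so $n\geq 3$.
\end{proof}

In the remaining case it is enough to look near a single point.

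\begin{proposition}\label{p_numb}
If $A\neq\id$ at a point $p$, then $\mathcal{O}_p$ is contained in an invariant subspace of dimension at most $9$.
\end{proposition}

\begin{proof}
Near $p$, choose the frame so that $Ae_i=\lambda_ie_i$ with $\lambda_1\neq\lambda_2$, and write $\sigma_{ik}=\sigma(e_i,e_k)$. Consider the following modules over the smooth functions, given by their generators:
$$
\mathcal{F}=(\xi,\,e_1,\,e_2,\,H,\,\varphi e_1,\,\varphi e_2,\,\varphi H),\qquad
\mathcal{E}=\mathcal{F}+(\sigma_{11},\,\varphi\sigma_{11}).
$$
Both are invariant under $\varphi$. We show that $\mathcal{E}$ is closed under $D$.

The normal part of \eqref{eq:R} is
\begin{equation}\label{eq:s12}
(\lambda_1-\lambda_2)\,\sigma_{12}=-\tfrac{\rho}{4}\big(\varphi(W+2cH)\big)^{\perp},
\end{equation}
so $\sigma_{12}\in\mathcal{F}$. As $\sigma_{22}=2H-\sigma_{11}$, all values of $\sigma$ belong to $\mathcal{E}$. By \eqref{eq:pmc} and the parallelism of $\xi$ and $\varphi$, we obtain $D_X\mathcal{F}\subset\mathcal{E}$ for every tangent field $X$. In particular, $D_X\sigma_{12}\in\mathcal{E}$. Moreover, $R(e_1,e_2)e_i\in\mathcal{F}$ by \eqref{eq:curv}, and $(\nabla^{\perp}_{e_l}\sigma)(e_i,e_k)$ differs from $D_{e_l}\sigma_{ik}$ only by tangent fields and values of $\sigma$. The Codazzi equation therefore gives, modulo $\mathcal{E}$,
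\begin{equation}\label{eq:cod}
D_{e_2}\sigma_{11}\equiv D_{e_1}\sigma_{12}\equiv 0,\qquad
D_{e_1}\sigma_{11}\equiv-D_{e_1}\sigma_{22}\equiv-D_{e_2}\sigma_{12}\equiv 0.
\end{equation}
Then also $D_X\varphi\sigma_{11}=\varphi D_X\sigma_{11}\in\mathcal{E}$, and $\mathcal{E}$ is closed under $D$. Hence $\mathcal{O}_p$ is contained in the span of the values at $p$ of the nine generators, which is an invariant subspace.
\end{proof}

The two propositions and Lemma \ref{l_red} prove the theorem of Fetcu and Rosenberg, with a better bound.

\begin{theorem}\label{th_red}
For a non-minimal pmc surface $\Sigma^2$ in a cosymplectic space form $N^{2n+1}(\rho)$, with $\rho\neq0$ and $n\geq 2$, there are two possibilities.
\begin{enumerate}
\item The surface is pseudo-umbilical. Then it is anti-invariant, $\xi$ and $\varphi H$ are normal to it, $H\perp\xi$, and $n\geq 3$.
\item The surface is not pseudo-umbilical. Then it lies in a totally geodesic invariant submanifold tangent to $\xi$, which is a cosymplectic space form $N^{r}(\rho)$ of dimension $r\leq 9$.
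\end{enumerate}
\end{theorem}

In $M^n(\rho)\times\mathbb{R}$, the condition $T=0$ means that the surface is contained in a slice $M^n(\rho)\times\{t\}$, and slices are totally geodesic. This gives the following.

\begin{corollary}
A non-minimal pmc surface in $M^n(\rho)\times\mathbb{R}$, $\rho\neq 0$, $n\geq2$, is either a pseudo-umbilical totally real pmc surface of a slice, with $n\geq 3$, or it is not pseudo-umbilical and lies in $M^r(\rho)\times\mathbb{R}$ with $r\leq 4$.
\end{corollary}

\begin{remark}
The bound $9$ is optimal for either sign of $\rho$. Let $n\geq 4$, take a small geodesic $3$-sphere in $\bar M^4(\frac{\rho}{4})\subset M^n(\rho)\times\{0\}$, and let $\Sigma^2$ be a product of two circles of different radii in this sphere. Then $\sigma_{12}=0$ and $\sigma_{ii}=\kappa_i\nu+\kappa\nu'$, where $\nu,\nu'$ are parallel orthonormal normal fields tangent to $\bar M^4$, and the constants satisfy $\kappa\neq0$ and $\kappa_1^2\neq\kappa_2^2$. So $\Sigma^2$ is pmc and not pseudo-umbilical, and $e_1,e_2,\sigma_{11},\sigma_{22}$ span $T\bar M^4$. An invariant totally geodesic submanifold that contains $\Sigma^2$ and is tangent to $\xi$ must be tangent to $T\bar M^4\oplus\varphi T\bar M^4\oplus\mathbb{R}\xi$, which has dimension $9$.
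\end{remark}

\section{Anti-invariant pmc surfaces}\label{santi}

Assume now that $\Sigma^2$ is anti-invariant, that is, $c=0$. By \eqref{eq:W}, the form $\alpha$ is closed and coclosed; for totally real pmc surfaces in complex space forms this is contained in the computations of \cite{BCFO}. On a $2$-sphere, $\alpha$ is then the differential of a harmonic function, so $\alpha=0$. This is the only place where we use the topology of the surface.

\begin{proposition}\label{p_anti}
Let $\Sigma^2$ be a non-minimal anti-invariant pmc surface in $N^{2n+1}(\rho)$, $\rho\neq0$, which is not pseudo-umbilical. If $\alpha=0$, then $\Sigma^2$ lies in a totally geodesic anti-invariant submanifold, tangent to $\xi$, of dimension at most $\min\{5,n+1\}$.
\end{proposition}

\begin{proof}
Take $p$ and the frame as in Proposition \ref{p_numb}. Since $c=0$ and $W=0$, equation \eqref{eq:s12} gives $\sigma_{12}=0$, and \eqref{eq:curv} shows that $R(e_1,e_2)e_i$ is a combination of $e_1$, $e_2$ and $\xi$. Hence the congruences \eqref{eq:cod} hold modulo the smaller module $(\xi,e_1,e_2,H,\sigma_{11})$, which is therefore closed under $D$.

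It remains to check that these five vectors span an anti-invariant subspace. We know that $\varphi\xi=0$, $\varphi e_1\perp e_2$ and $\varphi H\perp T\Sigma^2$, and \eqref{eq:alpha} gives $\varphi H\perp\sigma_{11}$. Differentiating $\langle\varphi Y,Z\rangle=0$ shows that $\langle\sigma(X,Y),\varphi Z\rangle$ is symmetric in the tangent fields $X,Y,Z$. Consequently,
\begin{align*}
\langle\sigma_{11},\varphi e_2\rangle&=\langle\sigma_{12},\varphi e_1\rangle=0,\\
\langle\sigma_{11},\varphi e_1\rangle&=-\langle\sigma_{22},\varphi e_1\rangle=-\langle\sigma_{12},\varphi e_2\rangle=0.
\end{align*}
An anti-invariant subspace has dimension at most $n+1$, and Lemma \ref{l_red} completes the proof.
\end{proof}

\begin{remark}
The corresponding reductions in \cite{FR} assume the vanishing of the $(2,0)$-parts of two quadratic forms $Q$ and $Q'$, which satisfy $Q-|H|^2Q'=3\rho\,\alpha\otimes\alpha$. That assumption implies $\alpha=0$, so Proposition \ref{p_anti} covers those reductions.
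\end{remark}

Abresch and Rosenberg \cite{AR} proved that every immersed cmc sphere in $\mathbb{S}^2\times\mathbb{R}$ or $\mathbb{H}^2\times\mathbb{R}$ is one of the embedded rotational spheres $S_H^2$ of Hsiang and Pedrosa. With this we obtain the sphere theorems of \cite{FR}.

\begin{theorem}
Let $\Sigma^2$ be a non-minimal anti-invariant pmc $2$-sphere in $M^n(\rho)\times\mathbb{R}$, $\rho\neq 0$.
\begin{enumerate}
\item If $n\geq 3$ and $\Sigma^2$ is not pseudo-umbilical, then it lies in a totally geodesic $\bar M^r(\frac{\rho}{4})\times\mathbb{R}$ with $r\leq 4$.
\item If $n=2$, then $\Sigma^2$ is one of the rotational spheres $S_H^2$ in $\mathbb{S}^2(\frac{\rho}{4})\times\mathbb{R}$ or $\mathbb{H}^2(\frac{\rho}{4})\times\mathbb{R}$, the first factor being immersed in $M^2(\rho)$ as a totally geodesic Lagrangian surface.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that $\alpha=0$, so (1) follows from Proposition \ref{p_anti}. If $n=2$, the surface is not pseudo-umbilical, by Proposition \ref{p_umb}. Proposition \ref{p_anti} then places it in $\bar M^2(\frac{\rho}{4})\times\mathbb{R}$, where it has constant mean curvature $|H|$. Being simply connected, it lifts to the universal cover of this space, and the theorem of Abresch and Rosenberg applies.
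\end{proof}

\end{document}
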